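\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sg}{\mathcal{S}}

\title[Discrete spectrum and w$^*$fpp]{Discrete spectrum and weak$^*$ fixed point property: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fendler and Leinert characterised the separable $C^*$-algebras with discrete spectrum by the weak$^*$ fixed point property of their duals, for single non-expansive maps as well as for left reversible semigroups. We give a short proof of their theorem from textbook facts. It rests on maximal commutative subalgebras and on one inequality for orthogonal projections. The same argument shows that the trace class has the asymptotic centre property.
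\end{abstract}

\maketitle

\section{Introduction}

Compactness of a locally compact group $G$ can be recognised from the fixed points of non-expansive maps in its Fourier--Stieltjes algebra $B(G)=C^*(G)^*$. This is a theorem of Fendler, Lau and Leinert~\cite{FLL}. The present note concerns its counterpart for $C^*$-algebras.

A dual Banach space has the \emph{weak$^*$ fixed point property} if each non-expansive (that is, $1$-Lipschitz) self-map of a non-empty weak$^*$ compact convex subset $K$ fixes a point. A semigroup $\Sg$ with a Hausdorff topology and separately continuous multiplication is \emph{left reversible} if any two non-empty closed right ideals meet. The \emph{weak$^*$ fixed point property for left reversible semigroups} asks for a common fixed point of every separately continuous non-expansive action of such an $\Sg$ on such a $K$. Here $K$ carries the norm topology, although we shall only need the orbit maps $s\mapsto sf$ to be weak$^*$ continuous.

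Fendler and Leinert~\cite{FL} proved that, for the dual of a separable $C^*$-algebra $A$, each of the two properties is equivalent to discreteness of the spectrum $\widehat A$. To obtain discreteness they first show that $A^{**}$ is atomic, using Alspach's example and an embedding theorem for preduals of von Neumann algebras not of type~I. They then apply a theorem of Anderson on vector states, and they treat non-closed and non-isolated points of $\widehat A$ in turn. For the converse they decompose $A$ as a $c_0$-sum, identify the summands by Rosenberg's theorem~\cite{Ros}, and quote Randrianantoanina's fixed point theorem for sums of trace classes~\cite{Ran}.

Later work suggests a shortcut for the first half. Casini, Miglierina and Piasecki~\cite[Theorem 3.2]{CMP} showed that the dual of a separable real Banach space containing $c$ isometrically fails the weak$^*$ fixed point property. This can be combined with the classical description of algebras of compact operators by their commutative subalgebras~\cite[4.7.20]{Dix}. Gothwal and Rao~\cite{GR} use such a reduction for related geometric conditions. That route still depends on a structure theorem, and it leaves the converse as it was.

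The proof below invokes none of these results, and it uses no von Neumann algebras and no earlier fixed point theorem. Two devices make it short. First, we define a shift on \emph{all} norm one extensions to $A$ of certain measures, so that no convergent sequence of states has to be found. Second, a pigeonhole argument shows directly that asymptotic centres are norm compact, which produces the common fixed point.

Several ingredients are borrowed. The shift is a variant of the one in~\cite{FLL,FL}, and Hahn--Banach extensions serve a similar purpose in~\cite{CMP}. Lemma~\ref{lem:min} is classical, and the counting of eigenvectors in Proposition~\ref{prop:compact} is the idea behind Rosenberg's theorem. Lemma~\ref{lem:ineq}(a) is a form of an inequality of Arazy~\cite{Ara}, used by Lennard~\cite{Len}. The passage from compact asymptotic centres to fixed points is due to Lim~\cite{Lim}, see also~\cite{LM10,FLL}, and Lemma~\ref{lem:const} goes back to~\cite{BM,DeM}.

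The whole proof is in Section~\ref{sec:fpp}. In Section~\ref{sec:kk}, which is not needed for it, we recover the other equivalences of~\cite{FL} and add the asymptotic centre property to the list.

\section{Weak$^*$ Fixed Point Property}\label{sec:fpp}

Let $A$ be a $C^*$-algebra; it is separable only where we say so. By the definition of the topology of $\widehat A$, the sets
\[
U(a)=\{\pi\in\widehat A:\pi(a)\neq0\},\qquad a=a^*\in A,
\]
form a base of open sets. Apart from Gelfand theory and the GNS construction, we use two facts about $C^*$-algebras. A character of a commutative $C^*$-subalgebra extends to a pure state of $A$~\cite[2.10.1]{Dix}. A closed two-sided ideal is the intersection of the kernels of the irreducible representations which annihilate it~\cite[2.9.7]{Dix}. In particular, the representation $\rho=\bigoplus_{\pi\in\widehat A}\pi$, with one summand from each class, is faithful.

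\begin{prop}\label{prop:shift}
If $A^*$ has the weak$^*$ fixed point property and $B=C_0(X)$ is a commutative $C^*$-subalgebra of $A$, then $X$ is discrete.
\end{prop}

\begin{proof}
Otherwise the locally compact space $X$ has an infinite compact subset $Y$. Choose distinct points $x_1,x_2,\dots\in Y$, and partition $Y$ into the sets $Y_n=\{x_n\}$, $n\ge1$, and the remainder $Y_0$. Let $\varphi_n\in A^*$ be a norm one extension of evaluation at $x_n$, and put
\[
K=\{f\in A^*:\norm f\le1,\ f|_B\text{ is a Radon probability measure $\mu_f$ on }Y\}.
\]
This set is non-empty and convex. It is weak$^*$ compact, because the Radon probability measures on $Y$ form a weak$^*$ compact subset of $B^*$. Define $T:K\to K$ by
\[
Tf=\sum_{n\ge0}\mu_f(Y_n)\,\varphi_{n+1}.
\]
Then
\[
\norm{Tf-Tg}\le\sum_{n\ge0}\abs{\mu_f(Y_n)-\mu_g(Y_n)}\le\norm{\mu_f-\mu_g}\le\norm{f-g}.
\]
A fixed point $f$ would satisfy $\mu_f(Y_0)=0$ and $\mu_f(Y_{n+1})=\mu_f(Y_n)$ for all $n\ge0$, which contradicts $\mu_f(Y)=1$.
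\end{proof}

\begin{lemma}\label{lem:min}
Let $B=C_0(X)$ be a maximal commutative $C^*$-subalgebra of $A$, and let $p$ be the indicator function of an isolated point $x\in X$. Then $U(p)$ is a single point and $\rho(p)$ has rank one.
\end{lemma}

\begin{proof}
Since $bp=pb=b(x)p$ for $b\in B$, the self-adjoint elements of $pAp$ commute with $B$, and so belong to $B$. Hence $pAp=\CC p$, say $pap=\varphi(a)p$. The set $U(p)$ is non-empty, as $\rho$ is faithful. Let $\pi\in U(p)$, and let $\xi$ be a unit vector in the range of $\pi(p)$. Then $\xi$ is cyclic and $\pi(p)\pi(a)\xi=\varphi(a)\xi$ for all $a\in A$. So $\pi(p)$ has rank one. Moreover $(\pi(a)\xi|\xi)=\varphi(a)$, so $\pi$ is the GNS representation of $\varphi$.
\end{proof}

\begin{prop}\label{prop:compact}
If $A$ is separable and $\widehat A$ is discrete, then $\rho(A)$ consists of compact operators.
\end{prop}

\begin{proof}
It suffices to show that no $\pi\in\widehat A$ annihilates the closed ideal $J=\{a\in A:\rho(a)\text{ is compact}\}$. Choose $a=a^*$ with $U(a)=\{\pi\}$ and a maximal commutative $C^*$-subalgebra $B=C_0(X)$ containing $a$. The set $V=\{x\in X:a(x)\ne0\}$ is open and non-empty.

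Evaluation at $x\in V$ extends to a pure state of $A$. Its GNS representation does not annihilate $a$, and is therefore $\pi$. So there is a unit vector $\xi_x\in H_\pi$ with $(\pi(b)\xi_x|\xi_x)=b(x)$ for all $b\in B$. Expanding $\norm{\pi(b)\xi_x-b(x)\xi_x}^2$ gives $\pi(b)\xi_x=b(x)\xi_x$, so distinct points yield orthogonal vectors. As $H_\pi$ is separable, $V$ is countable, and by Baire's theorem it contains an isolated point $x$. The indicator function $p$ of $x$ lies in $J$ by Lemma~\ref{lem:min}, and $\pi(p)\xi_x=\xi_x\neq0$.
\end{proof}

Now suppose that $A$ is a $C^*$-subalgebra of the compact operators $\mathcal K(H)$. For a projection $q\in A+\CC1$ define a linear contraction $E_q$ on $A^*$ by $(E_qf)(a)=f(qaq)$.

\begin{lemma}\label{lem:ineq}
Let $A\subset\mathcal K(H)$ and $f\in A^*$.
\begin{itemize}
\item[(a)] $\norm{f-E_qf}^2\le2\bigl(\norm f^2-\norm{E_qf}^2\bigr)$ for each projection $q\in A+\CC1$.
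\item[(b)] $\sum_{n=1}^N\norm{f-E_{1-d_n}f}^2\le4\norm f^2$ for mutually orthogonal projections $d_n\in A$.
\item[(c)] For each projection $p\in A$ and $\epsilon>0$ there is a projection $p'\ge p$ in $A$ with $\norm{f-E_{p'}f}<\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
If $e_1,\dots,e_N\in A+\CC1$ are mutually orthogonal projections and $a_1,\dots,a_N\in A$, then $\norm{\sum e_na_n}^2=\norm{\sum a_n^*e_na_n}\le\sum\norm{a_n}^2$. Apply $f$ to $\sum e_na_n$ and take the supremum over $\sum\norm{a_n}^2\le1$. This gives the first of the inequalities
\begin{equation}\label{eq:bessel}
\sum_n\norm{f(e_n\,\cdot\,)}^2\le\norm f^2,\qquad
\sum_n\norm{f(\,\cdot\,e_n)}^2\le\norm f^2,
\end{equation}
and the second is symmetric. With $d=1-q$ we have $a-qaq=da+qad$, so
\begin{equation}\label{eq:split}
\tfrac12\norm{f-E_qf}^2\le\norm{f(d\,\cdot\,)}^2+\norm{f(q\cdot d)}^2.
\end{equation}
By \eqref{eq:bessel}, applied to $f$ and to $f(q\,\cdot\,)$, the two terms on the right are at most $\norm f^2-\norm{f(q\,\cdot\,)}^2$ and $\norm{f(q\,\cdot\,)}^2-\norm{E_qf}^2$ respectively. This proves (a). For (b), bound the last term of \eqref{eq:split} by $\norm{f(\,\cdot\,d)}^2$, sum over $d=d_1,\dots,d_N$ and use \eqref{eq:bessel}.

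For (c), take $a\in A$ with $\norm a\le1$ and $\abs{f(a)}^2>\norm f^2-\epsilon^2/2$. The spectral projection $e$ of $a^*a+aa^*$ for $[\delta,\infty)$, $\delta>0$, has finite rank and lies in $A$, and $eae\to a$ as $\delta\to0$. Replacing $a$ by $eae$ for a small $\delta$, we may assume $a=eae$. Let $p'\in A$ be the range projection of the finite rank operator $p+e$. Then $\norm{E_{p'}f}\ge\abs{f(a)}$, and (a) gives the claim.
\end{proof}

Let $\W$ be a non-empty family of non-empty bounded subsets of $A^*$ which is \emph{directed}: the intersection of any two members contains a member. Put
\[
r(f)=\inf_{W\in\W}\ \sup_{g\in W}\norm{f-g}.
\]
Being the limit of a decreasing net of convex $1$-Lipschitz functions, $r$ is convex and $1$-Lipschitz. The \emph{asymptotic centre} of $\W$ in a set $K$ is the set of minimisers of $r|_K$.

\begin{prop}\label{prop:centre}
Let $A\subset\mathcal K(H)$. The asymptotic centre of $\W$ in any non-empty weak$^*$ closed set $K\subset A^*$ is non-empty and norm compact.
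\end{prop}

\begin{proof}
We may assume that all members of $\W$ lie in one of them. Let $m=\inf_Kr$, and let $f_n\in K$ satisfy $r(f_n)\to m$. This sequence is bounded, so it has a weak$^*$ cluster point $f\in K$. Both assertions follow if we show that $f$ is a norm cluster point.

Put $h_n=f_n-f$. For each projection $p\in A$ the space $pAp$ is finite dimensional, so $\liminf_n\norm{E_ph_n}=0$. Using this and Lemma~\ref{lem:ineq}(c) alternately, we pass to a subsequence and find projections $0=p_1\le p_2\le\cdots$ in $A$ with
\[
\norm{E_{p_n}h_n}<1/n,\qquad\norm{h_n-E_{p_{n+1}}h_n}<1/n.
\]
The projections $d_n=p_{n+1}-p_n$ are mutually orthogonal. Write $F_n=E_{1-d_n}$. Since $F_nE_{p_{n+1}}=E_{p_n}$, we have $\norm{F_nh_n}<2/n$.

Fix $N$. Directedness gives one $W\in\W$ with $\sup_{g\in W}\norm{f_n-g}\le r(f_n)+1/N$ for all $n$ with $N<n\le2N$. As $r(f)\ge m$, there is $g\in W$ such that $u=f-g$ has norm at least $m-1/N$. By Lemma~\ref{lem:ineq}(b), one of these $N$ indices $n$ satisfies $\norm{u-F_nu}\le2\norm u/\sqrt N$. For this $n$ put $v=f_n-g=u+h_n$. Then
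\[
\norm{F_nv-u}\le\frac{2\norm u}{\sqrt N}+\frac2N,\qquad
\norm u\ge m-\frac1N,\qquad
\norm v\le r(f_n)+\frac1N.
\]

Now let $N\to\infty$, with $n$, $u$ and $v$ depending on $N$. Since $u$ stays bounded, $\norm{F_nv-u}\to0$. Hence
\[
m-o(1)\le\norm{F_nv}\le\norm v\le m+o(1),
\]
and Lemma~\ref{lem:ineq}(a) gives $\norm{v-F_nv}\to0$. Therefore $\norm{f_n-f}=\norm{v-u}\to0$ along the chosen indices.
\end{proof}

\begin{lemma}\label{lem:const}
Let $K$ be norm compact and convex, and let the members of $\W$ be closed subsets of $K$. If $r$ has a constant value $m$ on $K$, then $K$ is a single point.
\end{lemma}

\begin{proof}
Put $M=\bigcap\W$. Clearly $\norm{f-g}\le m$ for $f\in K$ and $g\in M$. For each $f\in K$ equality holds for some $g\in M$, since the sets $\{g\in W:\norm{f-g}\ge m\}$ are non-empty, compact and directed. Choose $g_1\in M$ and, inductively, $g_{n+1}\in M$ at distance $m$ from $(g_1+\dots+g_n)/n$. The triangle inequality forces $\norm{g_{n+1}-g_i}=m$ for all $i\le n$. By compactness $m=0$, and so $K=\{g_1\}$.
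\end{proof}

\begin{theorem}[Fendler and Leinert]\label{thm:main}
Let $A$ be a separable $C^*$-algebra. These conditions are equivalent:
\begin{itemize}
\item[(i)] $\widehat A$ is discrete;
\item[(ii)] $A^*$ has the weak$^*$ fixed point property;
\item[(iii)] $A^*$ has the weak$^*$ fixed point property for left reversible semigroups.
\end{itemize}
\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(ii). The iterates of a non-expansive map form a commutative, hence left reversible, discrete semigroup.

(ii)$\Rightarrow$(i). Given $\pi\in\widehat A$, choose $a=a^*$ with $\pi(a)\ne0$ and a maximal commutative $C^*$-subalgebra $C_0(X)$ containing $a$. By Proposition~\ref{prop:shift}, $X$ is discrete, so the indicator functions of points span a dense subspace of $C_0(X)$. One of them, $p$, has $\pi(p)\neq0$. By Lemma~\ref{lem:min}, $\{\pi\}=U(p)$, which is open.

(i)$\Rightarrow$(iii). By Proposition~\ref{prop:compact} we may assume $A\subset\mathcal K(H)$. Let $\Sg$ act on $K$ as in the definition. By Zorn's lemma we may take $K$ minimal among the non-empty weak$^*$ compact convex invariant sets. Let $W_s$ be the weak$^*$ closure of $sK$, and let $\W=\{W_s:s\in\Sg\}$. For $s,t\in\Sg$ the closed right ideals $\overline{s\Sg}$ and $\overline{t\Sg}$ have a common element $w$, and continuity of the orbit maps gives $W_w\subset W_s\cap W_t$. So $\W$ is directed. Since closed balls are weak$^*$ closed, for $f\in K$ we have
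\[
r(sf)\le\inf_{t\in\Sg}\sup_{g\in K}\norm{sf-stg}\le\inf_{t\in\Sg}\sup_{g\in K}\norm{f-tg}=r(f).
\]
The asymptotic centre of $\W$ in $K$ is therefore invariant. It is convex, and by Proposition~\ref{prop:centre} it is non-empty and norm compact. By minimality it equals $K$. Lemma~\ref{lem:const} now shows that the invariant set $K$ is a single point.
\end{proof}

\begin{remark}
Separability entered only through Proposition~\ref{prop:compact}. If (ii) holds, the conclusion of that proposition is true without it, because the projection $p$ found in the proof of (ii)$\Rightarrow$(i) lies in $J$ and has $\pi(p)\ne0$. So for an \emph{arbitrary} $C^*$-algebra, each of (ii) and (iii) holds exactly when $A$ is isomorphic to an algebra of compact operators. Under the diamond axiom, Akemann and Weaver~\cite{AW} constructed an algebra with one point spectrum which is not of this kind. As observed in~\cite{FL}, it satisfies (i) but not (ii).
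\end{remark}

\section{Uniform Weak$^*$ Kadec-Klee and Asymptotic Centres}\label{sec:kk}

\begin{definition}
Let $E$ be a dual Banach space.
\begin{itemize}
\item[(a)] $E$ has the \emph{uniform weak$^*$ Kadec-Klee property} (UKK$^*$) if for each $\epsilon>0$ there is $\delta<1$ with the following property. Whenever a sequence in the unit ball has all mutual distances at least $\epsilon$, its weak$^*$ closure contains a point of norm less than $\delta$.
\item[(b)] $E$ has \emph{weak$^*$ normal structure} if each weak$^*$ compact convex set $K$ with more than one point contains an $f$ with $\sup_{g\in K}\norm{f-g}<\operatorname{diam}K$.
\item[(c)] $E$ has the \emph{asymptotic centre property} if, for each non-empty weak$^*$ closed convex set $K$, every decreasing net of non-empty bounded subsets of $K$ has a non-empty norm compact asymptotic centre in $K$.
\end{itemize}
\end{definition}

Except for its last condition, the next theorem is also due to Fendler and Leinert.

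\begin{theorem}
For a separable $C^*$-algebra $A$, conditions \textup{(i)--(iii)} are equivalent to each of the following:
\begin{itemize}
\item[(iv)] $A^*$ has UKK$^*$;
\item[(v)] the weak$^*$ and norm topologies agree on the unit sphere of $A^*$;
\item[(vi)] they agree on the states of $A$;
\item[(vii)] they agree on the pure states of $A$;
\item[(viii)] $A^*$ has weak$^*$ normal structure;
\item[(ix)] $A^*$ has the asymptotic centre property.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i), so that $A\subset\mathcal K(H)$. Let $(f_\alpha)$ be a net in the unit ball of $A^*$ with weak$^*$ limit $f$. For each projection $p\in A$ we have $E_pf_\alpha\to E_pf$ in norm, so Lemma~\ref{lem:ineq}(a) gives $\limsup_\alpha\norm{f_\alpha-E_pf}^2\le2(1-\norm{E_pf}^2)$. By Lemma~\ref{lem:ineq}(c) it follows that
\[
\limsup_\alpha\norm{f_\alpha-f}^2\le2\bigl(1-\norm f^2\bigr).
\]
This proves (v). For a weak$^*$ convergent subnet of a sequence with mutual distances at least $\epsilon$, the left side is at least $\epsilon^2/4$. Then $\norm f^2\le1-\epsilon^2/8$, which proves (iv).

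For the way back we follow~\cite{FL}. Trivially (v)$\Rightarrow$(vi)$\Rightarrow$(vii). Pure states at distance less than $2$ have equivalent GNS representations~\cite[Corollary 9]{GK}, and the GNS map from the pure states, with the weak$^*$ topology, onto $\widehat A$ is open~\cite[3.4.11]{Dix}. So (vii) makes every point of $\widehat A$ open. In a dual Banach space, UKK$^*$ implies weak$^*$ normal structure~\cite{DS,LM88}, which implies the weak$^*$ fixed point property~\cite{Lim}. Thus (iv)$\Rightarrow$(viii)$\Rightarrow$(ii).

Finally, (i)$\Rightarrow$(ix) follows from Propositions~\ref{prop:compact} and~\ref{prop:centre}, and the last paragraph of the proof of Theorem~\ref{thm:main} shows that (ix)$\Rightarrow$(iii).
\end{proof}

\begin{remark}
By Proposition~\ref{prop:centre}, the trace class $\mathcal K(H)^*$ has the asymptotic centre property for every Hilbert space $H$. For infinite dimensional $H$ this was considered unlikely in the closing remark of~\cite{FL}, where it is noted that the stronger limsup property fails. The resulting fixed point theorem for the trace class is Randrianantoanina's~\cite{Ran}. Our description of that paper rests on the accounts in~\cite{FL,Nad}, and we claim no priority over any intermediate estimates it may contain.
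\end{remark}

\end{document}
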